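\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\cB}{\overline{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}

\title{The optimal order of distortion in the local criteria\\
for triangulation of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
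Boissonnat, Dyer, Ghosh and Wintraecken gave criteria, stated in local
charts, for a map from a simplicial complex to an $m$-manifold to be a
homeomorphism. For simplices of thickness at least $t_0$ and diameter
between $s_0$ and $L_0$, the map is required to preserve orientation and to
have metric distortion less than $s_0t_0^2/(12L_0)$. We prove that distortion
$(m+3)t_0^2/60$ suffices, with no assumption on the diameters and none on
orientation. The order $mt_0^2$ is optimal, in both $m$ and $t_0$: in every
dimension $m\ge2$ the criteria fail at distortion $230mt_0^2$, for all $t_0$
up to a constant times the thickness of the Freudenthal triangulation.
\end{abstract}

\tableofcontents

\section{Introduction}

A simplicial complex $\A$ \emph{triangulates} a manifold $M$ when there is a
homeomorphism $H\colon|\A|\to M$. Many meshing algorithms build $\A$ one vertex
star at a time, in coordinate charts, and come with a natural candidate for
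$H$. One would like to certify this candidate using only what is visible in
the charts.

Boissonnat, Dyer, Ghosh and Wintraecken gave such a certificate
\cite[Theorem~17]{BDGW18}; the journal version is \cite{BDGW23}. In the chart
attached to a vertex $p$, the star of $p$ is a complex in $\R^m$, and $H$
becomes a map $F_p$ that fixes the vertices. Suppose the simplices have
thickness at least $t_0$ and diameters between $s_0$ and $L_0$. Their theorem
asks that, on each $m$-simplex, $F_p$ preserve orientation and change distances
by a relative amount of at most $\xi$, where
\begin{equation}\label{eq:old}
  \xi<\frac{s_0t_0^2}{12L_0}.
\end{equation}
Together with a condition on the images of the vertices, called vertex sanity,
this makes $H$ a homeomorphism.

In this paper we find the correct order of the bound on $\xi$.
Theorem~\ref{thm:main} replaces \eqref{eq:old} by
\begin{equation}\label{eq:new}
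  \xi\le\frac{(m+3)\,t_0^2}{60}.
\end{equation}
The ratio $s_0/L_0$ disappears, a factor of order $m$ is gained, and the
orientation hypothesis is dropped. For $m\ge2$, \eqref{eq:old} implies
\eqref{eq:new}, and for $m=1$ any $\xi<1$ will do. We also show that thickness
and vertex sanity are needed only near one vertex in each component of $M$.
Elsewhere it is enough that $F_p$ preserve orientation and that $\xi<\frac13$
(Theorem~\ref{thm:covering}).

In the other direction, Theorem~\ref{thm:torus} gives smooth double covers of
tori that satisfy all the criteria with $\xi=230mt_0^2$. These exist for all
$t_0$ up to a constant times the thickness $(2m^3)^{-1/2}$ of the Freudenthal
triangulation. In this range \eqref{eq:new} is therefore optimal up to an
absolute constant. Theorem~\ref{thm:spheres} extends the optimality to all
$t_0$ up to a constant times the best thickness of a star in dimension
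$\lfloor(m-1)/2\rfloor$. We do not determine the best constant in
\eqref{eq:new}, and we do not know whether stars in dimension $m$ can be much
thicker than that.

\subsection*{Relation to other work}

We keep the framework of \cite{BDGW18} and the outline of its proof, which goes
back to Whitney \cite{Whi57} and to Amenta et al.\ \cite{ACDL02}. One shows
that $H$ is a covering map, and then finds a point with a single preimage.
Criteria designed for submanifolds of Euclidean space, which use the ambient
geometry, are given in \cite{BDGLW21}. Here $M$ carries no metric.

Dyer, Vegter and Wintraecken \cite{DVW15} control $\|dF_p-\id\|$ rather than
the distortion. In the corrected form of their criterion
\cite[Appendix~C]{BDGW18}, the bound on this quantity is linear in $t_0$. Our
examples show that no linear bound is possible for the distortion.

The covering property is a direct application of a theorem of Kauranen, Luisto
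and Tengvall \cite{KLT21} on maps of bounded length distortion. We also borrow
two ideas from John: inverting a nearly isometric map on a ball \cite{Joh68},
and following its rotation along a chain of balls \cite{Joh61}. In his approach
the map is approximated on each ball by a rigid motion, which costs a factor
$\log m$ \cite{Mat02,Kal03}. We avoid this loss by estimating only affine
relations among image points. This is done by comparing squared distances, as
in the trilateration of \cite{BDGW18} and the literature on near-isometries
\cite{Vai02}. The gain of a factor $m$ comes from trilaterating against a ball
centred on an edge, which can be about $m$ times wider than the simplices
around that edge.

\subsection*{Outline}

Section~\ref{sec:criteria} proves the criteria. Nearly all of the work takes
place in one chart, where we show that $F_p$ cannot push a point out of the
star if its barycentric coordinate at $p$ is at least $1/(m+1)$.
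Section~\ref{sec:optimal} constructs the examples, by bending a flattened star
until such a point is pushed out.

\section{The homeomorphism criteria}\label{sec:criteria}

Throughout, $\A$ is a finite complex whose carrier $|\A|$ is an $m$-manifold
without boundary, $M$ is an $m$-manifold without boundary, and
$H\colon|\A|\to M$ is a map. The definitions are those of \cite{BDGW18}.

\begin{notation}[simplices]
Simplices are closed. The star $\St(p)$ of a vertex consists of the simplices
containing $p$ and their faces. For an $m$-simplex $\sigma$, let $L(\sigma)$ be
its diameter, and let $a(\sigma)$ be the least distance from a vertex to the
affine hull of the opposite facet. Its \emph{thickness} is
$a(\sigma)/(mL(\sigma))$. Open and closed balls are written $B(o,R)$ and
$\cB(o,R)$.
\end{notation}

\begin{de}[compatible atlases]
We say that there are \emph{compatible atlases} for $H$ if $M$ has an atlas
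$\{(U_p,\phi_p)\}$, indexed by the vertices of $\A$, with the following
properties. Each $U_p$ is connected and contains $H(|\St(p)|)$. The map
$\hPhi_p\colon|\St(p)|\to\R^m$ that is affine on simplices and agrees with
$\phi_p\circ H$ on vertices is an embedding. We then write
\[
  S_p=\hPhi_p(|\St(p)|),\qquad
  F_p=\phi_p\circ H\circ\hPhi_p^{-1}\colon S_p\to\R^m .
\]
The map $F_p$ fixes the vertices of $S_p$.
\end{de}

\begin{de}[distortion and orientation]
A map $F$ is a \emph{$\xi$-distortion map} on a set if, for all $x,y$ in that
set,
\[
  (1-\xi)|x-y|\le|F(x)-F(y)|\le(1+\xi)|x-y|.
\]
An embedding of an $m$-simplex $\sigma\subset\R^m$ into $\R^m$ is
\emph{positive} if it has degree $1$ at the images of interior points of
$\sigma$.
\end{de}

\begin{notation}[full stars]
A \emph{full star} is a finite complex in $\R^m$, consisting of $m$-simplices
with the common vertex $0$ and their faces, whose carrier $S$ contains $0$ in
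its interior. By invariance of domain, each $S_p$ is a full star after a
translation. For a vertex $v$, let $\lambda_v$ be the function on $S$ that is
affine on simplices, equals $1$ at $v$, and vanishes at the other vertices. Put
$\lambda=\lambda_0$. The function $N=1-\lambda$ extends to a continuous,
positively homogeneous function on $\R^m$. We have $S=\{N\le1\}$ and
$\operatorname{int}S=\{N<1\}$.
\end{notation}

Until Section~\ref{sec:main} we assume that $m\ge2$ and work in one full star
$S$. The map $F\colon S\to\R^m$ fixes the vertices and is a $\xi$-distortion
map on each $m$-simplex, with $0<\xi<\frac13$. We write
\[
  e(x)=F(x)-x,\qquad k=\frac{1+\xi}{1-\xi},\qquad \alpha=\frac1{m+1}.
\]
Note that $F$ is $(1+\xi)$-Lipschitz on every segment contained in $S$.

\subsection{Local homeomorphism}

Call an open set $U\subset S$ \emph{positive} if $F$ is positive on every
$m$-simplex that meets $U$. We use the following result
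\cite[Theorem~1]{KLT21}, stated with the analytic definition of bounded length
distortion \cite[Theorem~2.16]{MV88}.
\begin{quote}
Let $f$ be a locally Lipschitz map from a domain in $\R^m$ to $\R^m$, $m\ge2$.
Suppose that almost everywhere $\det df\ge0$ and the singular values of $df$
lie in $[1/\Lambda,\Lambda]$, where $\Lambda<\sqrt2$. Then $f$ is a local
homeomorphism.
\end{quote}

\begin{lem}[no branching]\label{lem:branch}
$F$ is a local homeomorphism on every positive open set.
\end{lem}

\begin{proof}
Almost every point of the set is a point of differentiability interior to an
$m$-simplex. At such a point the singular values of $dF$ lie in
$[1-\xi,1+\xi]$, and the sign of $\det dF$ is the local degree, which is $1$.
The quoted theorem applies to $(1-\xi^2)^{-1/2}F$, with
$\Lambda=\sqrt k<\sqrt2$.
\end{proof}

The next lemma is John's \cite{Joh68}. We include its short proof.

\begin{lem}[inverse on a ball]\label{lem:inverse}
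Let $B(o,R)\subset S$ be positive. There is a $(1-\xi)^{-1}$-Lipschitz map
$G\colon\cB(F(o),(1-\xi)R)\to\cB(o,R)$ such that $F\circ G=\id$, and
$G\circ F=\id$ on $\cB(o,R/k)$.
\end{lem}

\begin{proof}
Every point close enough to a point $y\in S$ shares an $m$-simplex with $y$.
So the local inverses of $F$ stretch paths by a factor of at most
$(1-\xi)^{-1}$. Consider a segment from $F(o)$ of length less than $(1-\xi)R$.
Its lift starting at $o$ stays in a compact subset of $B(o,R)$, and can
therefore be continued to the end. These lifts define a continuous right
inverse $G$ on $B(F(o),(1-\xi)R)$. It is $(1-\xi)^{-1}$-Lipschitz because its
domain is convex. The map $F$ sends $B(o,R/k)$ into this domain, and
$G\circ F=\id$ there by uniqueness of lifts. Extend $G$ to the closed ball by
continuity.
\end{proof}

An \emph{affine relation} is a finite family of points $y_i$ and real
coefficients $\omega_i$ with $\sum\omega_i=0$ and $\sum\omega_iy_i=0$. For such
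a family, $\sum\omega_ie(y_i)=\sum\omega_iF(y_i)$.

\begin{lem}[affine relations]\label{lem:affine}
Let $B(o,R)\subset S$ be positive. Every affine relation among points
$y_i\in\cB(o,R/k)$ satisfies
\[
  \Bigl|\sum\omega_iF(y_i)\Bigr|\le2\xi R\sum|\omega_i|.
\]
\end{lem}

\begin{proof}
Put $Y_i=F(y_i)$ and $h=(1-\xi)R$, so that $|Y_i-F(o)|\le h$. Write
$\sum\omega_iY_i=\Delta u$ with $\Delta\ge0$ and $|u|=1$. Let
$W_\pm=F(o)\pm hu$ and $w_\pm=G(W_\pm)$. By Lemma~\ref{lem:inverse},
\[
  (1+\xi)^{-1}|W_\pm-Y_i|\le|w_\pm-y_i|\le(1-\xi)^{-1}|W_\pm-Y_i|.
\]
With $\nu=(1-\xi^2)^2/(1+\xi^2)$, this gives
\[
  \bigl|\,|W_\pm-Y_i|^2-\nu|w_\pm-y_i|^2\bigr|\le2\xi|W_\pm-Y_i|^2 .
\]
The function $y\mapsto|w_--y|^2-|w_+-y|^2$ is affine, so the relation
annihilates it. Hence
\begin{align*}
  4h\Delta&=\sum\omega_i\bigl(|W_--Y_i|^2-|W_+-Y_i|^2\bigr)\\
  &\le2\xi\sum|\omega_i|\bigl(|W_--Y_i|^2+|W_+-Y_i|^2\bigr)
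  \le8\xi h^2\sum|\omega_i|. \qedhere
\end{align*}
\end{proof}

\subsection{Displacement in a thick star}

We now assume in addition that every $m$-simplex of $S$ has thickness at least
$t_0$, and put $\theta=mt_0\le1$. On an $m$-simplex $\sigma$, each barycentric
coordinate has gradient of norm at most $1/(\theta L(\sigma))$. In particular,
$\sigma$ contains the closed ball of radius $\alpha\theta L(\sigma)$ about its
barycentre.

For a vertex $v\ne0$, let $\mu_v=\min(\lambda,\lambda_v)$ on $S$, and let
$\mu_v=0$ outside $S$. The next lemma locates large balls in $S$ without
comparing the sizes of different simplices.

\begin{lem}[room in the star]\label{lem:room}\leavevmode
\begin{enumerate}
\item The function $\mu_v$ is $1/(\theta|v|)$-Lipschitz on $\R^m$. If
$h=\theta|v|\mu_v(z)>0$, then $B(z,h)$ lies in $S$, and every $m$-simplex that
meets it contains $v$. If moreover $y$ and $z$ lie in a common simplex, then
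\[
  |F(w)-F(y)|\le(1+\xi)|w-y|\qquad\text{for all }w\in\cB(z,h).
\]
\item Every $y\in S$ satisfies $\dist(y,\partial S)\ge\theta\lambda(y)|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\mu_v$ vanishes on $\partial S$ and on the $m$-simplices that
do not contain $v$. The other $m$-simplices have diameter at least $|v|$. This
gives the Lipschitz bound. It follows that $\mu_v>0$ on $B(z,h)$, which proves
the second assertion.

Since $\mu_v$ is concave and nonnegative on each simplex,
$\mu_v((1-s)y+sz)\ge s\mu_v(z)$ for $0<s\le1$. So
$\cB((1-s)y+sz,\,sh)\subset S$. These balls cover the segment $[y,w]$ apart
from $y$ itself, so that segment lies in $S$.

(2) If $x\neq0$ lies in the cone over an $m$-simplex $\tau$, then
$x/N(x)\in\tau$, and so $|x|\le N(x)L(\tau)$. Hence
$|\nabla\log N|\le1/(\theta|x|)$ on each such cone. Let
$s=|y'-y|<\theta\lambda(y)|y|$. Integrating along $[y,y']$ and using
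Bernoulli's inequality, we get
\[
  \frac{N(y)}{N(y')}\ge\Bigl(1-\frac s{|y|}\Bigr)^{1/\theta}
  \ge1-\frac s{\theta|y|}>N(y).
\]
Thus $N(y')<1$.
\end{proof}

We need two bounds on the displacement $e$. The first is a variant of
\cite[Lemma~10]{BDGW18}, and serves in low dimensions.

\begin{lem}[trilateration]\label{lem:tri}
On an $m$-simplex $\sigma$ we have $|e|\le(m+1)\,\xi L(\sigma)/\theta$.
\end{lem}

\begin{proof}
Let $x\in\sigma$ and $L=L(\sigma)$. For each vertex $q$ of $\sigma$, the number
\[
  |F(x)-q|^2-|x-q|^2=|e(x)|^2+2\ip{e(x)}{x-q}
\]
lies in the interval $[(\xi^2-2\xi)L^2,(\xi^2+2\xi)L^2]$. The width of $\sigma$
in any direction is at least $2\alpha\theta L$. Comparing the two extreme
vertices in the direction of $e(x)$ gives $4\alpha\theta L|e(x)|\le4\xi L^2$.
\end{proof}

The second bound has no factor $m$. We expect no lower bound on
$|F(w)-F(y)|$ when $w$ and $y$ lie in different simplices, but the
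parallelogram law lets us manage with upper bounds.

\begin{lem}[trilateration against a ball]\label{lem:ball}
Let $v\ne0$ be a vertex such that $F$ is positive on every $m$-simplex
containing $v$, and let $f$ be a face of one of these simplices. Let
$0<\ell\le|v|$ and $z=\ell v/(2|v|)$, and suppose $f\subset\cB(z,R)$. Then
\[
  |e|\le\frac{8k^2\xi}{\theta\ell}\Bigl(R+\frac\ell2\Bigr)^2
  \qquad\text{on }f.
\]
\end{lem}

\begin{proof}
We have $\mu_v(z)=\ell/(2|v|)$. By Lemma~\ref{lem:room}(1), the ball $B(z,h)$
with $h=\theta\ell/2$ is positive, and
\[
  \Psi_w(y):=(1+\xi)^2|w-y|^2-|F(w)-F(y)|^2\ge0
  \qquad\text{for }w\in\cB(z,h),\ y\in f.
\]
Also $\Psi_z\le4\xi R^2$ on $f$, because $z$ and $f$ lie in a common
$m$-simplex.

Fix $x\in f$ and write $e(x)=|e(x)|u$ with $|u|=1$. By Lemma~\ref{lem:inverse}
there is a point $w\in\cB(z,h/k)$ with
\[
  F(w)-F(z)=(1-\xi)(h/k)\,u .
\]
Let $w'=2z-w$ and $\Delta=F(w)+F(w')-2F(z)$. Lemma~\ref{lem:affine} gives
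$|\Delta|\le8\xi h$. By Lemma~\ref{lem:inverse}, both $|F(w)-F(z)|$ and
$|F(w')-F(z)|$ are at least $(1-\xi)|w-z|$. So for $y\in f$,
\begin{align*}
  (\Psi_w+\Psi_{w'}-2\Psi_z)(y)
  &=2(1+\xi)^2|w-z|^2-|F(w)-F(z)|^2-|F(w')-F(z)|^2\\
  &\qquad-2\ip{\Delta}{F(z)-F(y)}\\
  &\le8\xi h^2+16\xi(1+\xi)hR=:E .
\end{align*}
Since $\Psi_w$ and $\Psi_{w'}$ are nonnegative on $f$, the function
$\Psi=\Psi_w-\Psi_z$ satisfies
\[
  -4\xi R^2\le\Psi\le4\xi R^2+E\qquad\text{on }f.
\]

Now $\Psi(y)$ is the sum of $2\ip{F(w)-F(z)}{F(y)}$ and an affine function of
$y$. Write $x=\sum\beta_iq_i$ as a convex combination of the vertices of $f$.
These are fixed by $F$, so
\[
  2(1-\xi)\frac hk\,|e(x)|=\Psi(x)-\sum\beta_i\Psi(q_i)
  \le8\xi R^2+E\le8\xi(1+\xi)(R+h)^2 .
\]
Hence $|e(x)|\le4k^2\xi(R+h)^2/h$. The lemma follows because
$h=\theta\ell/2\le\ell/2$.
\end{proof}

\subsection{Orientation}

From here to the end of Section~\ref{sec:inj} we also assume \eqref{eq:new}.
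Put
\[
  \eps=\frac{\xi}{\alpha\theta^2}\le\frac{(m+1)(m+3)}{60m^2},
  \qquad \Gamma=\min\{m+1,17\}.
\]
The assumption will be used only through the inequality
\begin{equation}\label{eq:budget}
  (2\Gamma+10)\,\eps\le1 .
\end{equation}
For $2\le m\le16$ this holds because
\[
  30m^2-(m+1)(m+3)(m+6)=(m-2)(9+18m-m^2)\ge0 .
\]
For $m\ge17$ it holds because $\eps\le18\cdot20/(60\cdot17^2)<1/44$.

From \eqref{eq:budget} we get $\Gamma\eps<\frac12$, $\eps\le\frac1{16}$ and
$\xi\le\frac1{48}$. If $m\ge17$, we get $\eps\le\frac1{44}$,
$\xi\le\frac1{792}$ and $k^2<1.01$.

\begin{lem}[orientation is automatic]\label{lem:orient}
$F$ is positive on every $m$-simplex of $S$.
\end{lem}

\begin{proof}
Suppose an $m$-simplex contains a closed ball of radius $r$ on which $|e|<r$.
The straight-line homotopy from $F$ to the identity shows that $F$, restricted
to the ball, has degree $1$ at its centre. So $F$ is positive on that simplex.
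If $m\le16$, Lemma~\ref{lem:tri} gives
$|e|\le\Gamma\eps\,\alpha\theta L(\sigma)<\alpha\theta L(\sigma)$ on each
$m$-simplex $\sigma$, and we are done.

Let $m\ge17$, and suppose that $F$ is not positive on some $m$-simplex. Among
the vertices of all such simplices, choose $v$ with $\ell=|v|$ maximal. Let
$\sigma$ be such a simplex containing $v$. Call a vertex \emph{far} if its norm
exceeds $\ell$. Then $\sigma$ has no far vertex, and $F$ is positive on every
$m$-simplex that has one. We claim that
\begin{equation}\label{eq:core}
  |e(x)|<33\,\xi\ell/\theta\qquad
  \text{if }x\in\sigma\text{ and }\mu_v(x)\ge\tfrac18 .
\end{equation}
Write $e(x)=|e(x)|u$ with $|u|=1$. Let $h=\theta\ell/16$, and let $y_s=x-su$
for $0\le s\le h$. By Lemma~\ref{lem:room}(1), $\mu_v(y_s)\ge\frac1{16}$, so
$y_s\in S$. There are two cases.

Suppose first that some $y_s$ lies in an $m$-simplex with a far vertex $v'$,
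and take $s$ minimal. Then $y_s$ also lies in an $m$-simplex with no far
vertex. So it lies in a common face $f\subset\cB(0,\ell)$ of the two.
Lemma~\ref{lem:ball}, applied to $v'$ with $R=3\ell/2$, gives
$|e(y_s)|\le32k^2\xi\ell/\theta$. On the other hand,
\[
  s+|e(x)|-|e(y_s)|\le\ip{F(x)-F(y_s)}{u}\le(1+\xi)s .
\]
Hence $|e(x)|\le32k^2\xi\ell/\theta+\xi h<33\,\xi\ell/\theta$.

In the remaining case, $y=y_h$ is a convex combination $\sum\beta_iq_i$ of the
vertices of an $m$-simplex with no far vertex. We have
$|x-y|=h\le\theta\ell\mu_v(y)$, so Lemma~\ref{lem:room}(1) gives
$|F(x)-q_i|\le(1+\xi)|x-q_i|$ for all $i$. Square these inequalities and
average them with the weights $\beta_i$. With
$V=\sum\beta_i|y-q_i|^2\le\sum\beta_i|q_i|^2\le\ell^2$, we obtain
\[
  (h+|e(x)|)^2+V\le(1+\xi)^2(h^2+V).
\]
Thus $2h|e(x)|\le(2\xi+\xi^2)(h^2+\ell^2)\le4\xi\ell^2$, and so
$|e(x)|\le32\,\xi\ell/\theta$. This proves \eqref{eq:core}.

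Shrink $\sigma$ towards $v/2$ by the factor $\frac34$. The resulting simplex
lies in $\{\mu_v\ge\frac18\}$ and contains a closed ball of radius
$r=\frac34\alpha\theta L(\sigma)$. On that ball, \eqref{eq:core} gives
$|e|<33\eps\,\alpha\theta\ell\le r$. So $F$ is positive on $\sigma$, a
contradiction.
\end{proof}

\begin{lem}[displacement]\label{lem:disp}
On every $m$-simplex $\sigma$ we have
$|e|\le\Gamma\xi L(\sigma)/\theta=\Gamma\eps\,\alpha\theta L(\sigma)$.
\end{lem}

\begin{proof}
For $m\le16$ this is Lemma~\ref{lem:tri}. Let $m\ge17$ and $L=L(\sigma)$. Let
$v$ be a vertex of $\sigma$ of largest norm $\ell$, so that $L/2\le\ell\le L$.
Every vertex $q$ of $\sigma$ satisfies
\[
  |q-v/2|^2=\tfrac12|q|^2+\tfrac12|q-v|^2-\tfrac14\ell^2
  \le\tfrac14(\ell^2+2L^2)=:R^2 .
\]
The quantity $(R+\ell/2)^2$ is a convex function of $\ell$. It is at most
$2L\ell$ at $\ell=L/2$ and at $\ell=L$, and hence in between. By
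Lemmas~\ref{lem:orient} and~\ref{lem:ball},
$|e|\le16k^2\xi L/\theta\le17\xi L/\theta$ on $\sigma$.
\end{proof}

\subsection{Injectivity}\label{sec:inj}

If all the simplices had comparable diameters, Lemma~\ref{lem:disp} would
already prevent a point with $\lambda\ge\alpha$ from leaving the star. In
general, a point $x$ of a large simplex may be very close to $\partial S$. But
then there is a small simplex near $x$, and $F$ hardly moves that simplex. To
conclude that $F$ hardly moves $x$, we show that it rotates very little near
$x$.

\begin{prop}[the core stays inside]\label{prop:core}
If $x\in S$ and $\lambda(x)\ge\alpha$, then $F(x)\in\operatorname{int}S$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:orient} and~\ref{lem:branch}, $F$ is an open map on
$\operatorname{int}S$. Since $N$ has no local maximum, the maximum of
$N\circ F$ over the compact set $\{\lambda\ge\alpha\}$ is attained where
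$\lambda=\alpha$. So it suffices to take $x$ with $\lambda(x)=\alpha$ and to
prove that $|e(x)|<\delta$, where $\delta=\dist(x,\partial S)$. Suppose instead
that $|e(x)|\ge\delta$.

Let $\sigma$ be an $m$-simplex containing $x$, with diameter $L$ and barycentre
$b$. Put
\[
  \kappa=\Gamma\eps,\qquad r=\alpha\theta L,\qquad \rho=(1-\alpha)\theta r .
\]
Each $w\in[x,b]$ has $\lambda(w)=\alpha$, and hence
$|w|\ge(1-\alpha)\theta L$. By Lemma~\ref{lem:room}(2), $B(w,\rho)\subset S$.
Together with Lemma~\ref{lem:disp} this gives
\[
  \rho\le\delta\le\kappa r .
\]
In particular $\theta\le\kappa/(1-\alpha)$. Using
$\kappa^2\le\frac12(m+1)\eps$ and $\eps\le\frac1{16}$, we record that
\begin{equation}\label{eq:small}
  \frac{\xi r}{\rho}=\frac{\eps\theta}{m}\le\frac\eps m,
  \qquad
  \xi=\eps\alpha\theta^2\le\eps\kappa^2\,\frac{m+1}{m^2}
  \le\frac{9}{128}\,\eps .
\end{equation}

Choose a unit vector $u$ with $x+\delta u\in\partial S$. Along the segment
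$[x,x+\delta u]$, the function $\lambda$ falls from $\alpha$ to $0$. So some
point $y=x+su$, with $0\le s\le\delta$, lies in an $m$-simplex $\tau$ with
$\alpha/\delta\le1/(\theta L(\tau))$. Lemma~\ref{lem:disp} gives
$|e(y)|\le\kappa\delta$. Therefore
\begin{equation}\label{eq:jump}
  |e(y)-e(x)|\ge(1-\kappa)\delta .
\end{equation}
To contradict this, put $c=\rho/(2k)$ and consider the difference quotient
\[
  D(w)=\frac{e(w+cu)-e(w-cu)}{2c},\qquad w\in[x,b].
\]
We apply Lemma~\ref{lem:affine} in three ways.

\smallskip\noindent\emph{At the barycentre.}
In the ball $B(b,r)\subset\sigma$, use the points $b\pm cu$ and $b\pm(r/k)u$,
with coefficients $\pm1/(2c)$ and $\mp k/(2r)$. Since $|e|\le\kappa r$ on
$\sigma$,
\[
  |D(b)|\le k\kappa+2\xi r\Bigl(\frac{2k}\rho+\frac kr\Bigr)
  \le k\Bigl(\kappa+2\xi+\frac{4\eps}m\Bigr).
\]

\smallskip\noindent\emph{Along the segment.}
Let $w,w'\in[x,b]$ with $|w-w'|\le2c$. The points $w\pm cu$ and $w'\pm cu$ lie
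within $\rho/k$ of the midpoint of $[w,w']$. Using the ball of radius $\rho$
about that midpoint, we get
\[
  |D(w)-D(w')|\le2\xi\rho\cdot\frac2c=8k\xi .
\]
The slice $\sigma\cap\{\lambda=\alpha\}$ is an $(m-1)$-simplex with barycentre
$b$ and diameter at most $(1-\alpha)L$. So $|x-b|\le\frac{m-1}m(1-\alpha)L$,
and we can go from $b$ to $x$ in at most
$1+\frac{m-1}m\cdot\frac k{\alpha\theta^2}$ such steps. Hence
\begin{equation}\label{eq:Dx}
  \frac{|D(x)|}k\le\kappa+10\xi+\frac{4\eps}m+8k\eps\,\frac{m-1}m .
\end{equation}

\smallskip\noindent\emph{At the point $x$.}
Let $y'=x+(s/k)u$. In the ball $B(x,\delta)$, use the points $y'$, $x$ and
$x\pm cu$, with coefficients $1$, $-1$ and $\mp s/\rho$. Since
$s\le\delta\le r$,
\[
  \Bigl|e(y')-e(x)-\frac skD(x)\Bigr|
  \le2\xi\delta\Bigl(2+\frac{2\delta}\rho\Bigr)
  \le\Bigl(4\xi+\frac{4\eps}m\Bigr)\delta .
\]
Also $|e(y)-e(y')|\le(2+\xi)(1-1/k)\delta\le4\xi\delta$.

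\smallskip
Combining these two bounds with \eqref{eq:jump} and \eqref{eq:Dx}, we get
\[
  1-\kappa\le\frac{|D(x)|}k+8\xi+\frac{4\eps}m\le\kappa+18\xi+8k\eps .
\]
By \eqref{eq:small}, $18\xi<1.3\eps$. Also $k\le\frac{49}{47}$, so $8k<8.4$.
Thus $1<2\kappa+10\eps$, which contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Main result}\label{sec:main}

We return to the map $H$. A pair of vertices $(p,q)$ of $\A$ is \emph{sane} if
the following holds: whenever $H(q)\in U_p$ and $\phi_p(H(q))\in S_p$, the
point $q$ is a vertex of $\St(p)$.

\begin{thm}[covering, and injectivity from one vertex]\label{thm:covering}
Let $m\ge2$. Suppose there are compatible atlases for $H$, and that each $F_p$
is a positive $\xi$-distortion map on each $m$-simplex, with $\xi<\frac13$.
Then $H$ is a covering map.

Suppose in addition that each component of $M$ contains the image of a vertex
$q$ with the following property. For every vertex $p$ with $H(q)\in U_p$, the
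pair $(p,q)$ is sane, and the thickness of the $m$-simplices of $S_p$ and the
distortion of $F_p$ on them satisfy \eqref{eq:new}. Then $H$ is a
homeomorphism.
\end{thm}

\begin{proof}
The interiors of the vertex stars cover $|\A|$, so $H$ is a local homeomorphism
by Lemma~\ref{lem:branch}. Its image is open and compact. It also meets every
component of $M$, because the connected sets $U_p$ cover $M$ and
$H(p)\in U_p$. So $H$ is a surjective local homeomorphism from a compact space,
and hence a covering map.

The number of sheets is constant over each component. So for the second
assertion it suffices to show that $H(x)=H(q)$ implies $x=q$. Choose an
$m$-simplex $\sigma$ containing $x$, and a vertex $p$ of $\sigma$ at which the
barycentric coordinate of $x$ is at least $\alpha$. Then $H(q)\in U_p$, and
Proposition~\ref{prop:core} gives
\[
  \phi_p(H(q))=F_p(\hPhi_p(x))\in\operatorname{int}S_p .
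\]
By sanity, $q$ is a vertex of $\St(p)$, so $\phi_p(H(q))=\hPhi_p(q)$. The only
vertex in the interior of $S_p$ is its centre, so $q=p$. Now $x$ and $q$ both
lie in $\sigma$, on which $H$ is injective. Hence $x=q$.
\end{proof}

\begin{thm}[triangulation]\label{thm:main}
Let $\A$ be a compact $m$-manifold complex without boundary, and let $M$ be an
$m$-manifold. A map $H\colon|\A|\to M$ is a homeomorphism provided that:
\begin{enumerate}
\item \textup{\textbf{compatible atlases}}\quad There are compatible atlases
for $H$.
\item \textup{\textbf{simplex quality}}\quad Every $m$-simplex of every $S_p$
has thickness at least $t_0$.
\item \textup{\textbf{distortion control}}\quad On each of these simplices,
$F_p$ is a $\xi$-distortion map with
\[
  \xi\le\frac{(m+3)\,t_0^2}{60}.
\]
\item \textup{\textbf{vertex sanity}}\quad Every pair of vertices is sane.
\end{enumerate}
The constants $t_0$ and $\xi$ may depend on $p$. If $m=1$, any $\xi<1$ is
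allowed in \textup{(3)}.
\end{thm}

\begin{proof}
Let $m\ge2$. We may take $\xi$ equal to its upper bound, which is at most
$\frac1{48}$. By Lemma~\ref{lem:orient}, each $F_p$ is positive on each
$m$-simplex. Every component of $M$ contains the image of a vertex, so
Theorem~\ref{thm:covering} applies.

If $m=1$ and $\xi<1$, then $F_p$ maps each of the two edges of $S_p$
homeomorphically onto itself. The conclusions of Lemma~\ref{lem:branch} and
Proposition~\ref{prop:core} are then immediate, and the proof of
Theorem~\ref{thm:covering} goes through unchanged.
\end{proof}

\begin{remark}[differential control]\label{rem:diff}
For $m\ge2$, condition (3) may be replaced by the condition that $F_p-\id$ is
$\zeta$-Lipschitz on each $m$-simplex, with
$\zeta<\frac m{m+1}t_0=\alpha\theta$. Indeed, $F_p$ is then a positive
$\zeta$-distortion map on each $m$-simplex, and $\zeta<\frac13$. Moreover
$|e(x)|\le\zeta|x|$, so Lemma~\ref{lem:room}(2) gives the conclusion of
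Proposition~\ref{prop:core}. This removes the factor $s_0/L_0$ from the
differential criterion of \cite[Appendix~C]{BDGW18} as well.
\end{remark}

\section{Optimality of the distortion bound}\label{sec:optimal}

A \emph{counterexample with parameters $(m,t_0,\xi)$} is a map $H$ that is not
injective, satisfies conditions (1), (2) and (4) of Theorem~\ref{thm:main}, and
for which every $F_p$ is a positive $\xi$-distortion map on each $m$-simplex.

Both of our constructions produce a covering with two sheets. We first arrange
that a small open set $W$ lies outside the star $S_p$ in every chart. We then
place the vertices of each sheet over the set $W$ of the other sheet. The
standard basis of $\R^m$ is written $\be_1,\dots,\be_m$.

\subsection{Bending a slab}

\begin{lem}[bending]\label{lem:bend}
Let $J\subset\{2,\dots,m\}$, and let $\gamma,\eta>0$ satisfy
$4\pi^2\gamma\eta<1$. Put
\[
  g(x)=\gamma\sum_{j\in J}\sin^2(\pi x_j),\qquad
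  F(x)=x+g(x)\be_1-x_1\nabla g(x).
\]
Then $F$ is a smooth orientation-preserving embedding of the slab
$|x_1|<2\eta$. It fixes every point with $x_j\in\Z$ for all $j\in J$. On the
slab $|x_1|\le\eta$, it is a $\xi$-distortion map with
\[
  \xi=2\pi^2\gamma\eta+\tfrac12\pi^2\gamma^2|J| .
\]
\end{lem}

\begin{proof}
Both $g$ and $\nabla g$ vanish at the stated points. We have $dF=\id+K+P$,
where
\[
  K=\be_1(\nabla g)^{\mathsf T}-(\nabla g)\be_1^{\mathsf T},\qquad
  P=-x_1\nabla^2g .
\]
Here $K$ is skew-symmetric, $\|K\|\le\pi\gamma|J|^{1/2}$, and
$\|P\|\le2\pi^2\gamma|x_1|$. On the larger slab the symmetric part of $dF$ is
positive definite, so $F$ is injective and $\det dF>0$. For $x,y$ in the
smaller slab,
\[
  F(x)-F(y)=(\id+\bar K+\bar P)(x-y),
\]
where $\bar K$ and $\bar P$ are averages over $[x,y]$. Since $\bar K$ is
skew-symmetric, $|w|\le|w+\bar Kw|\le(1+\frac12\|\bar K\|^2)|w|$ for all $w$.
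The distortion bound follows.
\end{proof}

We also use a standard fact. On a connected manifold of dimension at least $2$,
any bijection between two finite sets is induced by a homeomorphism isotopic to
the identity. If the manifold is smooth, so is this homeomorphism and its
inverse.

\subsection{Double covers of tori}

\begin{thm}[optimality]\label{thm:torus}
Let $m\ge2$ and $0<t_0\le(2m^3)^{-1/2}$, and suppose that $\xi=230mt_0^2$ is at
most $\frac12$, as it always is when $m\ge16$. Then there is a counterexample
with parameters $(m,t_0,\xi)$. In it, $|\A|$ and $M$ are tori, $H$ is a smooth
double cover, the charts $\phi_p$ are smooth, and all $m$-simplices of all the
stars $S_p$ have the same diameter.
\end{thm}

\begin{proof}
\emph{The local model.} Let $\mathcal T$ be the Freudenthal triangulation of
$\R^m$ \cite{Fre42}, cut out by the hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$.
Its $m$-simplices are the images of
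\[
  \sigma=\{1\ge x_1\ge\dots\ge x_m\ge0\}
\]
under permutations of the coordinates and integer translations. The star of $0$
lies in $[-1,1]^m$. The vertices of $\sigma$ are $p_i=\be_1+\dots+\be_i$, for
$0\le i\le m$, and its barycentre is $b=(m,m-1,\dots,1)/(m+1)$. The affine map
\[
  T(x)=(x_2-x_1+1,\ \dots,\ x_m-x_1+1,\ 1-x_1)
\]
is an automorphism of $\mathcal T$. It sends $p_i$ to $p_{i-1}$, with indices
taken modulo $m+1$, and so it fixes $b$.

Let $\eta=t_0\sqrt{2m^3}\le1$ and $A=\operatorname{diag}(\eta,1,\dots,1)$.
Every $m$-simplex of $A\mathcal T$ has diameter $(m-1+\eta^2)^{1/2}\le\sqrt m$,
and its barycentric coordinates have gradients of norm at most $\sqrt2/\eta$.
So its thickness is at least $t_0$.

Let $F$ be the map of Lemma~\ref{lem:bend}, with $J=\{2,\dots,m\}$ and
$\gamma=5\eta/(m+1)^2$. We have $\eta^2/(m+1)^2\le2mt_0^2$, and so
$4\pi^2\gamma\eta\le40\pi^2mt_0^2<1$. Since $(m-1)/(m+1)^2\le\frac18$, the
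distortion of $F$ on $|x_1|\le\eta$ is at most
\[
  \Bigl(10+\frac{25}{16}\Bigr)\pi^2\cdot2mt_0^2\le\xi .
\]
The map $F$ fixes $A\Z^m$. Moreover
\[
  \sum_{j=2}^m\sin^2(\pi b_j)=\frac{m+1}2-\sin^2\frac{\pi}{m+1}\ge\frac{m+1}4 ,
\]
so the first coordinate of $F(Ab)$ is at least $\eta(m+\frac54)/(m+1)>\eta$.
Choose an open neighbourhood $W\subset\operatorname{int}\sigma$ of $b$ such
that $F(AT^iW)\subset\{x_1>\eta\}$ for all $i$.

\smallskip\noindent\emph{The charts.} Let $Q=(-2,2)^m$. Fix a positive integer
$n$ so large that no set $T^{-i}(Q)$ meets $\sigma+w$ for any nonzero
$w\in2n\Z^m$. Call $p\in\Z^m$ \emph{special} if $p=p_i+w$ with $w\in2n\Z^m$.
For such $p$, put $T_p(y)=T^i(y-w)$ and $F_p=F$. For the other $p\in\Z^m$, put
$T_p(y)=y-p$ and $F_p=\id$. Let $O_p=T_p^{-1}(Q)$ and
$S=A(|\St(0)|)\subset\{|x_1|\le\eta\}$. We claim that
\begin{equation}\label{eq:hidden}
  F_p(AT_py)\notin S\qquad\text{for all }y\in O_p\cap(W+2n\Z^m).
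\end{equation}
For special $p$, this follows from the choices of $n$ and $W$. For the other
$p$, it holds because $y$ is interior to an $m$-simplex that does not contain
$p$.

\smallskip\noindent\emph{The covering.} There is a diffeomorphism $\psi$ of
$\R^m$ that commutes with translations by $2n\Z^m$ and satisfies
\begin{equation}\label{eq:psi}
  \psi(\Z^m)+n\be_1\subset\psi(W+2n\Z^m).
\end{equation}
To construct it, work on the torus $\R^m/2n\Z^m$. For each of the finitely many
integer points $q$, choose points $w_q\in W$ and $z_q$. Do this so that the
$w_q$ are distinct, and the points $z_q$ and $z_q+n\be_1$ are all distinct.
Take a diffeomorphism isotopic to the identity with $q\mapsto z_q$ and
$w_q\mapsto z_q+n\be_1$, and lift it to $\R^m$.

For a large odd integer $\nu$, put
\[
  \Lambda_1=2n\nu\Z^m,\qquad \Lambda_2=\Lambda_1\cup(\Lambda_1+n\nu\be_1),
  \qquad \A=\mathcal T/\Lambda_1,\qquad M=\R^m/\Lambda_2 .
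\]
Let $\widetilde H\colon\R^m\to M$ be $\psi$ followed by the quotient map. It
induces a smooth double cover $H\colon|\A|\to M$. The map $\psi-\id$ is bounded,
and so are the diameters of the $O_p$. Hence $\widetilde H$ is injective on
each $O_p$ once $\nu$ is large. Define
\[
  U_p=\widetilde H(O_p),\qquad
  \phi_p(\widetilde H(y))=F_p(AT_py)\quad\text{for }y\in O_p .
\]
These charts give compatible atlases, with $\hPhi_p=AT_p$ and $S_p=S$, and the
local form of $H$ is the chosen map $F_p$.

It remains to check vertex sanity. Suppose $\widetilde H(q)=\widetilde H(y)$,
with $q\in\Z^m$ and $y\in O_p$. Since $\nu$ is odd, \eqref{eq:psi} shows that
either $y\in q+\Lambda_1$ or $y\in W+2n\Z^m$. In the first case
$\phi_p(\widetilde H(q))=AT_py$, which lies in $S$ only if the integer point
$y$ is a vertex of $\St(p)$. In the second case
$\phi_p(\widetilde H(q))\notin S$, by \eqref{eq:hidden}.
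\end{proof}

\begin{remark}
In this example
\[
  \|dF_p-\id\|\le\pi\gamma\sqrt{m-1}+2\pi^2\gamma\eta\le125\,t_0
  \qquad\text{on }S_p .
\]
So the linear bound of Remark~\ref{rem:diff} is also optimal up to an absolute
constant, in the same range of $t_0$.
\end{remark}

\subsection{Thicker stars}

Larger values of $t_0$ matter only to the extent that stars of such thickness
exist. We now turn any thick star into a counterexample in about twice the
dimension. The complex in this example has two components.

\begin{thm}[optimality for thicker stars]\label{thm:spheres}
Let $m\ge5$ and $n=\lfloor(m-1)/2\rfloor$. Suppose $\R^n$ contains a full star
whose $n$-simplices have thickness at least $t$. Then for every
$0<t_0\le t/270$ there is a counterexample with parameters
$(m,t_0,2500mt_0^2)$.
\end{thm}

\begin{proof}
Call a full star \emph{$\beta$-regular} if it lies in the closed unit ball and
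all its barycentric coordinates have gradients of norm at most $\beta$. Its
\emph{link} is its boundary complex, which is a PL sphere. We make three
observations.

\begin{enumerate}
\item[(a)] There is a $\beta$-regular star in $\R^n$ with $\beta=3/(nt)\ge3$.
Scale the given star so that its longest edge $[0,v]$ at the centre has length
$\frac23$. Keep the simplices containing $v$, bisect them at $v/2$, and move
the origin to that point. The result is a full star by
Lemma~\ref{lem:room}(1), and it lies in the unit ball. On the kept simplices
the old gradients are at most $\beta/2$. Each new coordinate is an old one,
twice an old one, or a difference of two old ones.

\item[(b)] Let $K$ be the link of this star, and let $p$ be a vertex of $K$.
Project the simplices containing $p$ orthogonally along $p$. This gives a full
star in $\R^{n-1}$, whose link is the link of $p$ in $K$. The coordinates of
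$0$ and $p$ are added and the others are unchanged, so this star is
$2\beta$-regular.

\item[(c)] Given $\beta_i$-regular stars $\{N_i\le1\}$ in orthogonal subspaces,
the set $\{\sum N_i\le1\}$ is a $(\sum\beta_i)$-regular star in their direct
sum. Its link is the join of their links.
\end{enumerate}

Let $K'$ and $K''$ be copies of $K$. Let $Z_1,\dots,Z_j$ be copies of the link
of the star $[-1,1]$, where $j=m+1-2n\in\{2,3\}$. The join
\[
  \B=K'*K''*Z_1*\dots*Z_j
\]
is a PL $m$-sphere. By (b) and (c), each vertex star of $\B$ can be realized in
$\R^m$ as a $4\beta$-regular star. Choose $(n-1)$-simplices $f'$ of $K'$ and
$f''$ of $K''$. Let $b$ be the barycentre of $f=f'*f''$, which has $2n$
vertices. Put $\eta=6mt_0$. Since $m\le3n$, we have
$\eta\le1/(5\beta)\le\frac1{15}$.

We modify the realization at the vertices $p$ of $f$. Suppose $p\in f'$; the
case $p\in f''$ is symmetric. The realized star has the form
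\[
  N'(x')+N''(x'')+|x_1|+\dots+|x_j|\le1 ,
\]
where $N'$ comes from (b) and $N''$ from $K''$. Apply the shear
$x\mapsto x+N''(x'')\be_2$, which is linear on each simplex, and then multiply
$x_1$ by $\eta$. The star becomes
\begin{equation}\label{eq:sheared}
  N'(x')+N''(x'')+\frac{|x_1|}\eta+|x_2-N''(x'')|+\sum_{i=3}^j|x_i|\le1 .
\end{equation}
Its barycentric gradients are at most $4\beta+2+1/\eta\le2/\eta$, and its
diameter is at most $3$. The unmodified stars satisfy the same two bounds. So
in all the realizations $\hPhi_p\colon|\St(p)|\to S_p$, the $m$-simplices have
thickness at least $\eta/(6m)=t_0$.

For $p\in f$, let $F_p$ be the map of Lemma~\ref{lem:bend} with $J=\{2\}$ and
$\gamma=\eta/n$. Its distortion on $S_p$ is at most
$23\eta^2/n\le2500mt_0^2$. It fixes the vertices, since they all have
$x_2\in\{-1,0,1\}$. The point $\hPhi_p(b)$ has $x_1=0$ and $x_2=\frac12$, so
$F_p$ moves it by $\gamma\be_1$. This raises the left side of
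\eqref{eq:sheared} from $1-\frac1{2n}$ to $1+\frac1{2n}$. Hence
$F_p(\hPhi_p(b))\notin S_p$.

If $p\notin f$ and $b\in|\St(p)|$, then $\hat b=\hPhi_p(b)$ lies on
$\partial S_p$ and is not a vertex. In this case let
$F_p(x)=x+\chi(x)\hat b$. Here $\chi$ is a smooth function that is positive at
$\hat b$, vanishes at the vertices, and has Lipschitz constant at most
$mt_0^2$. Again $F_p(\hat b)\notin S_p$. For the remaining vertices, let
$F_p=\id$.

Each $|\St(p)|$ is a PL ball in a PL sphere, so it has an exterior collar
\cite{RS72}. We may therefore extend $\hPhi_p$ to an embedding of a connected
open neighbourhood $O_p$ of $|\St(p)|$. Take $O_p$ so small that it contains no
further vertex, that $F_p\circ\hPhi_p$ embeds it, and that its closure avoids
$b$ if $b\notin|\St(p)|$. Then $b$ has an open neighbourhood $W$, containing no
vertex, such that
\[
  F_p(\hPhi_p(W\cap O_p))\cap S_p=\emptyset\qquad\text{for all }p .
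\]

Let $M=|\B|$. Choose a homeomorphism $\psi$ of $M$ such that both $\psi$ and
$\psi^{-1}$ send every vertex into $W$. Let $\A$ consist of two disjoint copies
of $\B$, and let $H$ be the identity on the first and $\psi$ on the second. Use
the charts $(O_p,F_p\circ\hPhi_p)$ for the vertices of the first copy, and
$(\psi(O_p),F_p\circ\hPhi_p\circ\psi^{-1})$ for those of the second. These give
compatible atlases, with local maps $F_p$. Pairs of vertices in the same copy
are sane by the choice of $O_p$, and pairs in different copies are sane by the
choice of $W$. The map $H$ is two-to-one.
\end{proof}

\begin{remark}
Both constructions use the fact that the criteria impose no metric relation
between different charts. They show that the general theorem cannot be improved
in order of magnitude. They do not rule out better bounds for particular maps,
such as the closest-point projection to a submanifold.
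\end{remark}

\begin{thebibliography}{BDGLW21}

\bibitem[ACDL02]{ACDL02}
N.~Amenta, S.~Choi, T.~K. Dey, and N.~Leekha.
A simple algorithm for homeomorphic surface reconstruction.
\emph{Internat. J. Comput. Geom. Appl.} 12 (2002), 125--141.

\bibitem[BDGLW21]{BDGLW21}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, A.~Lieutier, and M.~Wintraecken.
Local conditions for triangulating submanifolds of Euclidean space.
\emph{Discrete Comput. Geom.} 66 (2021), 666--686.

\bibitem[BDGW18]{BDGW18}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, and M.~Wintraecken.
Local criteria for triangulation of manifolds.
arXiv:1803.07642, 2018.

\bibitem[BDGW23]{BDGW23}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, and M.~Wintraecken.
Local criteria for triangulating general manifolds.
\emph{Discrete Comput. Geom.} 69 (2023), 156--191.

\bibitem[DVW15]{DVW15}
R.~Dyer, G.~Vegter, and M.~Wintraecken.
Riemannian simplices and triangulations.
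\emph{Geom. Dedicata} 179 (2015), 91--138.

\bibitem[Fre42]{Fre42}
H.~Freudenthal.
Simplizialzerlegungen von beschr\"ankter Flachheit.
\emph{Ann. of Math.} 43 (1942), 580--582.

\bibitem[Joh61]{Joh61}
F.~John.
Rotation and strain.
\emph{Comm. Pure Appl. Math.} 14 (1961), 391--413.

\bibitem[Joh68]{Joh68}
F.~John.
On quasi-isometric mappings, I.
\emph{Comm. Pure Appl. Math.} 21 (1968), 77--110.

\bibitem[Kal03]{Kal03}
N.~J. Kalton.
A remark on quasi-isometries.
\emph{Proc. Amer. Math. Soc.} 131 (2003), 1225--1231.

\bibitem[KLT21]{KLT21}
A.~Kauranen, R.~Luisto, and V.~Tengvall.
On BLD-mappings with small distortion.
\emph{Complex Anal. Synerg.} 7 (2021). arXiv:1909.08860.

\bibitem[Mat02]{Mat02}
E.~Matou\v{s}kov\'a.
Almost isometries of balls.
\emph{J. Funct. Anal.} 190 (2002), 507--525.

\bibitem[MV88]{MV88}
O.~Martio and J.~V\"ais\"al\"a.
Elliptic equations and maps of bounded length distortion.
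\emph{Math. Ann.} 282 (1988), 423--443.

\bibitem[RS72]{RS72}
C.~P. Rourke and B.~J. Sanderson.
\emph{Introduction to Piecewise-Linear Topology}.
Springer, 1972.

\bibitem[V\"ai02]{Vai02}
J.~V\"ais\"al\"a.
A survey of nearisometries.
arXiv:math/0201098, 2002.

\bibitem[Whi57]{Whi57}
H.~Whitney.
\emph{Geometric Integration Theory}.
Princeton University Press, 1957.

\end{thebibliography}

\end{document}
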